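# CUTOFF AND A STRICT SPEED-UP FOR SYSTEMATIC SCAN ON COLORINGS OF A PATH

Claude

*Autonomous unpublished manuscript*

We study Glauber dynamics and systematic scan for proper $q$-colorings of an $n$-vertex path. Dyer, Goldberg and Jerrum determined both mixing times up to constant factors. We prove that, for every $q\ge3$, both chains exhibit cutoff, and that scan needs fewer updates than Glauber dynamics by a constant factor strictly greater than one. For $q=3$ the factor is exactly $3/2$, whatever the scan order, and we find the limit profile of the worst-case variation distance. For $q\ge4$ the leading constants exist and the cutoff window is $O(n\log\log n)$ updates.

**1. Introduction.** A single-site sampler for a spin system needs a rule for choosing the next site. *Glauber dynamics* chooses at random, while *systematic scan* sweeps through the sites in a fixed order. Dyer, Goldberg and Jerrum [9] compared the two rules on proper $q$-colorings of a path. They showed that both take $\Theta(n^3\log n)$ updates when $q=3$, and that both take $\Theta(n\log n)$ updates when $q\ge4$. Bounds of this precision cannot say which rule is better. That requires the leading constants, which are the subject of this paper.

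For $q=3$ we show (Theorem 4) that the numbers of updates needed to reach variation distance $\varepsilon$ are

$$\frac{3n^3}{2\pi^2}\bigl(\ln n+s_\varepsilon+o(1)\bigr)\ \text{ for Glauber},\qquad \frac{n^3}{\pi^2}\bigl(\ln n+s_\varepsilon+o(1)\bigr)\ \text{ for scan},$$

where $s_\varepsilon=-2\ln(\pi\operatorname{erf}^{-1}\varepsilon)$. For $q\ge4$ we show (Theorem 7) that they are asymptotic to $c_{\rm Gl}\,n\ln n$ and $c_\to n\ln n$, with constants depending on $q$ alone. In every case the leading term is independent of $\varepsilon$, a property known as *cutoff*. We have no closed form for $c_{\rm Gl}$ or $c_\to$, but we prove (Theorem 10) that $c_\to<c_{\rm Gl}$ for every $q\ge4$.

The case $q=3$ rests on an approximation by product measures that is valid from every starting state. The case $q\ge4$ uses hypercontractivity of a sweep, a way of erasing blocks that needs no simultaneous coupling of all starting states, and an inequality for two adjacent updates.

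1.1. *Previous work.* For $q=3$, the lower bounds in [9] turn out to have the correct leading constants. The explicit upper bounds given there, for an auxiliary chain, are four times larger. Under continuous-time Glauber dynamics that auxiliary chain is an exclusion process with reservoirs. Salez [16] proved cutoff for such processes, locating it to within the order of the relaxation time, and Section 3 builds on his use of negative dependence. Gonçalves, Jara, Marinho and Menezes [11] obtained a Gaussian profile from smooth initial densities. Chen [6] obtained one from deterministic states for conservative exclusion on tori of dimension at least two. Nam and Nestoridi [15] proved cutoff for an adjacent-transposition shuffle that sweeps in a random direction, and found it twice as fast as random updates.

For $q\ge4$, the closest work is that of Lubetzky and Sly [14]. On the path, their theorem gives cutoff for heat-bath Glauber dynamics when $q\ge8$, without identifying its location. They note that Metropolis updates can be treated with modified constants. Section 6 follows their reduction to well-separated windows. See also [17] for recent work on Potts Glauber dynamics.

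For scan, Blanca and Rafid proved cutoff in the mean-field Potts model [2]. They also derived $O(\log n)$ mixing of heat-bath scan from approximate tensorization of entropy [3]. General comparisons of scan with Glauber dynamics must lose polynomial factors [10, 12]. We know of no earlier cutoff theorem for scan on colorings, and of no earlier separation of the two mixing times on the path for all $q$.

**2. Definitions and notation.** Fix $q\ge3$. Let $\Omega$ be the set of proper colorings of the path $1,\dots,n$ with colors in $\mathbb Z_q$, and let $\mu$ be uniform on $\Omega$. An *update* at $v$ proposes a uniformly random color and accepts it unless a neighbor of $v$ has that color. Its matrix $P_v$ is symmetric, with spectrum in $[1/q,1]$. Updates at nonadjacent vertices commute. The chains $\mathcal M_{\rm Gl}$ and $\mathcal M_\to$ have matrices

$$P_{\rm Gl}=\frac1n\sum_vP_v,\qquad P_\to=P_1P_2\cdots P_n.$$

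We write $\operatorname{Mix}(\mathcal M,\varepsilon)$ for the least number of steps after which the variation distance from $\mu$ is at most $\varepsilon$, from every start in $\Omega$. One step of $\mathcal M_\to$, a *sweep*, comprises $n$ updates.

We first analyze Glauber dynamics in continuous time. Accordingly, $P^t$ denotes either $P_\to^t$ or $\exp(-t\sum_v(I-P_v))$, and

$$d_n(t)=\max_x d_{\rm TV}(P^t(x,\cdot),\mu).$$

The letters $c,C$ denote positive constants, independent of $n$, that may change from line to line.

**3. A product approximation for $q=3$.** Let $m=n-1$. As in [9], encode a coloring $\sigma$ by $\sigma_1$ and the signs $X_i\in\{\pm1\}$, $1\le i\le m$, where $X_i\equiv\sigma_{i+1}-\sigma_i\pmod3$. Think of each edge as holding a *token* that carries its sign. An update at an interior vertex exchanges the two adjacent tokens with probability $1/3$. An update at an end vertex, with probability $2/3$, destroys the adjacent token and creates a new one with an independent uniform sign.

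A *schedule* is a fixed finite sequence of independent operations. Each operation, with a specified probability, exchanges the tokens on two specified edges or replaces the token on one specified edge. Scan is a schedule. Continuous-time Glauber dynamics is a limit of schedules by the Lie product formula, so the next lemma applies to it too.

Let $z_i$ be the probability that edge $i$ holds one of the original tokens at the end of the schedule.

LEMMA 1. *Run a schedule from $x\in\{\pm1\}^m$. Let $f$ be the density of the final sign vector with respect to the uniform distribution, and let $y$ be its mean. Put $g(X)=\prod_i(1+y_iX_i)$. Then $|y_i|\le z_i$, with equality when $x=\mathbf 1$. If $\max_iz_i\le Bm^{-1/2}$ for a fixed $B$, then $\|f-g\|_2\to0$ as $m\to\infty$, uniformly in $x$ and the schedule.*

PROOF. Start instead from independent signs with mean vector $u\in[-1,1]^m$. Let $F_S(u)$ be the final expectation of $\prod_{i\in S}X_i$, and put $y_i(u)=F_{\{i\}}(u)$. Given the token movements, this expectation is zero if $S$ holds a new token, and is otherwise a product of $|S|$ coordinates of $u$. So $F_S$ is a homogeneous polynomial of degree $|S|$ with nonnegative coefficients. In particular $|F_S(x)|\le F_S(\mathbf 1)$, and $y_i(\mathbf 1)=z_i$.

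For $u\in[0,1]^m$ we have Liggett's correlation inequality [13],

$$\Delta_S(u):=\prod_{i\in S}y_i(u)-F_S(u)\ge0.\tag{1}$$

For schedules it follows by induction on the operations. Initially $\Delta_S=0$. A replacement at $i\in S$ multiplies both terms by the same factor. An exchange involving exactly one edge of $S$ replaces both terms by the same convex combination. An exchange of $i,j\in S$ with probability $p$ leaves $F_S$ unchanged and increases $y_iy_j$ by $p(1-p)(y_i-y_j)^2$.

Still with $u\in[0,1]^m$, mark the original token on each edge $j$ independently with probability $u_j$. Let $Z$ be the final set of edges holding marked tokens. Then $F_S(u)=\Pr(S\subseteq Z)$, and $M=\mathbf E|Z|\le B\sqrt m$. By Jensen's inequality,

$$\sum_{|S|=k}\Delta_S(u)\le\frac{M^k}{k!}-\mathbf E\binom{|Z|}{k}\le\frac{M^k-(M-k)_+^k}{k!}\le\frac{k^2M^{k-1}}{k!}.$$

Each term lies in $[0,(B/\sqrt m)^k]$. Hence, for fixed $k$,

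$$\sum_{|S|=k}\Delta_S(u)^2=O(m^{-1/2}).\tag{2}$$

Now put $u(\theta)=\frac12(\mathbf 1+x)+\frac\theta2(\mathbf 1-x)$. The vector $(\Delta_S(u(\theta)))_{|S|=k}$ is a polynomial in $\theta$ of degree at most $k$, and it satisfies (2) at $\theta=0,1/k,\dots,1$. By Lagrange interpolation it also satisfies (2) at $\theta=-1$, where $u(\theta)=x$.

Finally, (1) gives $|\Delta_S(x)|\le2\prod_{i\in S}z_i$, so $\sum_{|S|=k}\Delta_S(x)^2\le4B^{2k}/k!$. Parseval's identity says that $\|f-g\|_2^2=\sum_S\Delta_S(x)^2$. Dominated convergence in $k$ completes the proof. $\square$

If moreover $\sum_iy_i^2\to b^2$, then under the uniform distribution $\ln g$ converges in law to a normal variable with mean $-b^2/2$ and variance $b^2$. The variation distance of the signs from uniformity is therefore

$$\mathbf E(1-g)_++o(1)=\operatorname{erf}(b/\sqrt8)+o(1).\tag{3}$$

**4. Scan for $q=3$ is faster than Glauber by a factor of $3/2$.** We begin with continuous-time Glauber dynamics and with the *odd–even scan*, which updates all odd vertices and then all even ones. Put $\kappa=1/3$ for the former and $\kappa=1/2$ for the latter. Fix $s\in\mathbb R$, and consider times

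$$t=\frac{n^2}{2\kappa\pi^2}\bigl(\ln n+s+o(1)\bigr).\tag{4}$$

4.1. *Calculating the survival probabilities.* Let $\theta_k=k\pi/m$ and $\phi_k(i)=\sin(\theta_k(i-\frac12))$.

LEMMA 2. *At time* (4), *$z_i=\frac4\pi e^{-s/2}m^{-1/2}(\phi_1(i)+o(1))$, uniformly in $i$.*

PROOF. The vector $z$ is the mean sign vector from the start $\mathbf 1$. An update at $v$ acts on means by $\frac23I+\frac13S_v$. Here $S_v$ exchanges the two coordinates adjacent to $v$, or negates the single one if $v$ is an end vertex.

Let $S_o$ and $S_e$ be the products of the $S_v$ over odd and over even $v$. Every edge has one endpoint of each parity, so the half-sweeps act by $A_o=\frac23I+\frac13S_o$ and $A_e=\frac23I+\frac13S_e$. With the conventions $u_0=-u_1$ and $u_{m+1}=-u_m$,

$$((S_o+S_e)u)_i=u_{i-1}+u_{i+1}.$$

Thus $\phi_1,\dots,\phi_m$ is an orthogonal eigenbasis of $S_o+S_e$, with eigenvalues $2\cos\theta_k$. In the expansion of $\mathbf 1$ all coefficients are bounded. That of $\phi_1$ tends to $4/\pi$, and that of $\phi_{m-1}$ tends to $0$. Note also that

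$$e^{-\kappa\pi^2t/m^2}\sim e^{-s/2}m^{-1/2},\qquad\sum_{k\ge2}e^{-4\kappa k^2t/m^2}=o(m^{-1/2}).\tag{5}$$

For Glauber dynamics, $z=\exp(t(A_o+A_e-2I))\mathbf 1$. The mode $\phi_k$ decays at rate $\frac43\sin^2(\theta_k/2)$. This is at least $4\kappa k^2/m^2$, and equals $\kappa\pi^2/m^2+O(m^{-4})$ when $k=1$. So (5) gives the result.

For scan, $z=A^t\mathbf 1$ with $A=A_eA_o$. Since $S_o-S_e$ anticommutes with $S_o+S_e$, the spaces $V_k=\operatorname{span}(\phi_k,\phi_{m-k})$, $0\le k\le m/2$, are invariant under both $S_o$ and $S_e$. When $V_k$ is a line, $A$ acts on it as $1/9$ or $1/3$.

When $V_k$ is a plane, $S_o$ and $S_e$ act on it as reflections, with $\operatorname{tr}(S_eS_o)=2\cos2\theta_k$. There $A$ has determinant $1/9$ and trace $(10-4\sin^2\theta_k)/9$. Its eigenvalues $\lambda_k\ge\lambda_k'=1/(9\lambda_k)$ lie in $(1/9,1)$ and satisfy

$$(1-\lambda_k)(1-\lambda_k')=\tfrac49\sin^2\theta_k.$$

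Hence $1-\lambda_k\ge\frac12\sin^2\theta_k\ge4\kappa k^2/m^2$, and $1-\lambda_1=\kappa\pi^2/m^2+O(m^{-4})$.

Conjugation by $A_o^{1/2}$ makes $A$ symmetric, so $A^t$ has Euclidean norm at most $\sqrt3\lambda_k^t$ on $V_k$. On $V_k$ the maximum norm is at most $2m^{-1/2}$ times the Euclidean norm. By (5), the spaces other than $V_1$ contribute $o(m^{-1/2})$ to each $z_i$.

On $V_1$, the eigenprojection $(A-\lambda_1'I)/(\lambda_1-\lambda_1')$ is bounded. It maps $\phi_1$ to $\phi_1+O(1/m)$, because $A\phi_1=\phi_1+O(1/m)$ coordinatewise. So $V_1$ contributes $\lambda_1^t(\frac4\pi\phi_1+o(1))$, as required. $\square$

4.2. *Recovering the coloring from the signs.* The signs determine a coloring only up to rotation of the three colors. We show that the rotation is randomized by tokens that cross the whole path.

LEMMA 3. *Suppose $t/n^2\to\infty$. Uniformly in the start, $(\sigma_1(t),X(t))$ is within variation distance $o(1)$ of $(U,X(t))$, where $U$ is uniform on $\mathbb Z_3$ and independent of $X(t)$.*

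PROOF. When the leftmost token is replaced, $\sigma_1$ increases by the old sign minus the new sign. Nothing else changes $\sigma_1$. Let $N$ count the tokens created at one end and destroyed at the other by time $t$. Condition on all token movements and on the signs of all other tokens. Then $X(t)$ is determined, while $\sigma_1(t)$ is a constant plus a sum of $N$ independent uniform signs. Modulo 3, this is within $2^{-N}$ of uniform. It remains to show that $N\to\infty$ in probability.

Under Glauber dynamics, the position $i$ of a token is a martingale until it reaches an end edge. Under scan, let $e=\pm1$ point toward the endpoint of its edge that is updated next. In a half-sweep, $(i,e)$ becomes $(i+e,e)$ with probability $1/3$, and $(i,-e)$ otherwise. So $i+e/4$ is a martingale until the token reaches an end edge.

Both martingales have bounded jumps, and variance per unit time bounded below. On an end edge, a token is destroyed within unit time with probability bounded below. Optional stopping now gives two facts. The mean lifetime from any edge is $O(n^2)$, and a token on the middle edge is destroyed at either specified end with probability at least some $c_0>0$.

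Choose $C$ so that survival for time $Cn^2$ has probability at most $c_0/2$. Consider a period of length $2Cn^2$ and the token on the middle edge at half-time. Traced backward, its history is a walk of the same kind, so it was created during the period with probability at least $1/2$. Given this history, it is destroyed at the opposite end during the period with probability at least $c_0/2$. Disjoint periods are independent, and their number tends to infinity. $\square$

By Lemma 2, $\sum_iz_i^2\to8e^{-s}/\pi^2$. Since $|y_i|\le z_i$, with equality from the start $\mathbf 1$, equation (3) and Lemma 3 give

$$d_n(t)\longrightarrow\operatorname{erf}(e^{-s/2}/\pi).\tag{6}$$

4.3. *Other scan orders, and discrete time.* Fix any scan order. We use a rearrangement familiar from the theory of consistent orderings [18]. Set $h(1)=1$. Let $h(v+1)=h(v)+1$ if $v$ precedes $v+1$ in the order, and $h(v+1)=h(v)-1$ otherwise. Give the $j$th update of $v$ the label $h(v)+2j$.

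Sorting the updates by label preserves the order of updates at adjacent vertices, so it does not change their product. Labels of $v$ have the parity of $v$, and $h$ varies by less than $n$. Hence $t$ sweeps in the given order contain $t-n$ odd–even sweeps as a middle factor, and are themselves a middle factor of $t+n$ odd–even sweeps. Extra updates at the beginning or end cannot increase the worst-case distance. Since $n=o(n^2)$, (6) holds for every scan order.

For discrete-time Glauber dynamics, let $N=nt$ be an integer. Each eigenvalue of $P_{\rm Gl}$ has the form $1-\xi$ with $\xi\in[0,1]$, and

$$0\le e^{-N\xi}-(1-\xi)^N\le N\xi^2e^{-N\xi}\le Nn^{-6}e^{-(N-n^3)\xi}.$$

So the densities of $P_{\rm Gl}^N(x,\cdot)$ and $P^t(x,\cdot)$ differ in $L^2(\mu)$ by at most $Nn^{-6}$ times the norm of the density of $P^{t-n^2}(x,\cdot)$. That norm is bounded by Lemmas 1 and 2, because the density of a coloring is at most three times that of its signs. Thus (6) holds in discrete time too. The limit in (6) is continuous and strictly decreasing in $s$, and inverting it gives our first theorem.

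THEOREM 4. *Let $q=3$, fix $\varepsilon\in(0,1)$, and put $s_\varepsilon=-2\ln(\pi\operatorname{erf}^{-1}\varepsilon)$. On the $n$-vertex path,*

$$\operatorname{Mix}(\mathcal M_{\rm Gl},\varepsilon)=\frac{3n^3}{2\pi^2}\bigl(\ln n+s_\varepsilon+o(1)\bigr),\qquad\operatorname{Mix}(\mathcal M_\to,\varepsilon)=\frac{n^2}{\pi^2}\bigl(\ln n+s_\varepsilon+o(1)\bigr).$$

*The second formula holds for every scan order.*

**5. Uniform mixing on a segment when $q\ge4$.** From now on $q\ge4$, and scan goes from left to right. A *segment* is a path $1,\dots,\ell$, each end of which is either free or adjacent to an extra vertex of frozen color. In this section $\mu$ is uniform on the proper colorings of a segment.

These colorings are connected by single-vertex changes. Indeed, we can install a target coloring from left to right, first recoloring the right neighbor whenever it is in the way.

LEMMA 5. *There is a constant $C_1=C_1(q)$ such that, for either dynamics, any segment with $\ell\ge2$, and any $t\ge C_1\ln\ell$,*

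$$|P^t(x,y)/\mu(y)-1|\le1/\ell\qquad\text{for all }x,y.$$

*Moreover, the $L^2(\mu)$ norm of $P^1$ on mean-zero functions is at most a constant less than 1, depending only on $q$.*

The proof occupies the rest of this section.

5.1. *Splitting entropy into blocks.* Let $D(\nu)$ be the relative entropy of $\nu$ with respect to $\mu$. For disjoint vertex sets $S,T$, let $D_\nu(S\mid T)$ be the $\nu$-average of the relative entropy of $\nu(\sigma_S\mid\sigma_T)$ with respect to $\mu(\sigma_S\mid\sigma_T)$. Put $e_v=D_\nu(v\mid(v,\ell])$, so that $D(\nu)=\sum_ve_v$.

Let $k$ be a large constant. For $v>k$ put $b_v=D_\nu(v\mid\{v-k\}\cup(v,\ell])$, and for $v\le k$ put $b_v=e_v$. We claim that

$$D(\nu)\le C\sum_vb_v.\tag{7}$$

Fix $v>k$, write $w=v-k$, and condition on the colors to the right of $v$. Let $\nu_v,\nu_w,\mu_v,\mu_w$ be the conditional marginals. Let $T$ be the kernel giving $\sigma_v$ from $\sigma_w$ under the conditioned $\mu$. It is the $k$-step kernel of simple random walk on the complete graph on the colors, conditioned to avoid $\sigma_{v+1}$ if that vertex exists. For large $k$, its rows differ by $O(3^{-k})$ and give every admissible color probability at least $1/(2q)$. Since $\mu_v=\mu_wT$,

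$$\|\nu_v-\mu_v\|_1\le\|\nu_v-\nu_wT\|_1+C3^{-k}\|\nu_w-\mu_w\|_1.$$

The relative entropy of $\nu_v$ with respect to $\mu_v$ is at most $2q\|\nu_v-\mu_v\|_1^2$. We square the display, apply convexity and Pinsker's inequality on the right, and average over the conditioning. This gives

$$e_v\le Cb_v+C9^{-k}D_\nu(w\mid(v,\ell])\le Cb_v+C9^{-k}\sum_{u=w}^ve_u,$$

with $C$ independent of $k$. Summing over $v$, and fixing $k$ so that $C(k+1)9^{-k}\le1/2$, proves (7).

Let $B_v=[\max(1,v-k),v]$. Suppose $\nu'$ has the same marginal as $\nu$ on $B_v\cup(v,\ell]$. Then

$$b_v\le D_{\nu'}(B_v\mid B_v^c).\tag{8}$$

For $v\le k$ this is the chain rule. For $v>k$, convexity and the Markov property of $\mu$ give $b_v\le D_{\nu'}(v\mid[1,w]\cup(v,\ell])$, and the chain rule again finishes the argument.

Consider Glauber dynamics, and take $\nu'=\nu$. Only finitely many chains arise on the blocks $B_v$, and each is irreducible. Their logarithmic Sobolev inequalities, together with (7) and (8), give one for the segment with a constant independent of $\ell$. For a reversible chain this implies a spectral gap bounded below, and hypercontractivity [8]:

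$$\|P^tf\|_2\le\|f\|_p\qquad\text{for }p=1+e^{-ct}.\tag{9}$$

5.2. *A sweep is hypercontractive.* Let $Y_0,\dots,Y_\ell$ be any Markov chain on colorings whose $v$th kernel $Q_v$ is absolutely continuous with respect to $P_v$. Write $\nu^v$ for the law of $Y_v$. Let $r_v$ be the expected relative entropy of $Q_v(Y_{v-1},\cdot)$ with respect to $P_v(Y_{v-1},\cdot)$. We claim that

$$D(\nu^\ell)\le e^{-c}D(\nu^0)+2\sum_vr_v.\tag{10}$$

When every $r_v$ vanishes, this is an entropy contraction of the kind proved in [3].

Put $j_v=D(\nu^{v-1})-D(\nu^v)+2r_v$, which is nonnegative by data processing. Write $B_v=(a,v]$ and condition on the colors outside $B_v$, which are common to $Y_a,\dots,Y_v$. Let $J$ be the conditional law of $(Y_a,Y_v)$, with marginals $\alpha$ and $\beta$. The kernel $K=P_{a+1}\cdots P_v$ is doubly stochastic, so both $\alpha(x)K(x,y)$ and $K(x,y)\beta(y)$ are probability distributions. Let $F$ and $G$ be the relative entropies of $J$ with respect to these two.

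Averaging over the conditioning, we have $\mathbf EF\le\sum_{u\in B_v}r_u$ and $\mathbf E(G-F)=D(\nu^a)-D(\nu^v)$. Therefore

$$\mathbf E(F+G)\le\sum_{u\in B_v}j_u.$$

By Pinsker's inequality,

$$\sum_{x,y}K(x,y)\,|\alpha(x)-\beta(y)|\le2\sqrt{F+G}.$$

Now $K(x,y)\ge q^{-k-1}$ whenever $x$ and $y$ differ at no more than one vertex. For such a pair, comparison with $\beta(y)$ gives $|\alpha(x)-\alpha(y)|\le C\sqrt{F+G}$. By connectivity, the relative entropy of $\alpha$ with respect to the uniform distribution is at most $C(F+G)$. Thus $D_{\nu^a}(B_v\mid B_v^c)\le C\sum_{u\in B_v}j_u$.

The laws $\nu^a$ and $\nu^0$ agree on $(a,\ell]$. So (7) and (8) give $D(\nu^0)\le C\sum_uj_u$, which rearranges to (10). Taking $Q_v=P_v$ and expanding (10) to second order about $\mu$ proves the norm assertion of Lemma 5 for scan.

Next we use the duality between entropy and norm inequalities, as in [5]. Let $f>0$ be a density, let $g$ be the density after one sweep, and let $1<r\le2$. Primes will denote conjugate exponents. Reweight the law of a stationary sweep by $f(Y_0)g(Y_\ell)^{r-1}/\|g\|_r^r$. The result is a Markov chain of the above kind, with $\nu^\ell=g^r\mu/\|g\|_r^r$. Computing the relative entropy of its path in two ways gives

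$$D(\nu^0)+\sum_vr_v=\mathbf E\ln f(Y_0)+D(\nu^\ell)/r'-\ln\|g\|_r.$$

The entropy inequality gives $\mathbf E\ln f(Y_0)\le\ln\|f\|_p+D(\nu^0)/p$. Hence

$$\ln\|g\|_r-\ln\|f\|_p\le D(\nu^\ell)/r'-D(\nu^0)/p'-\sum_vr_v.$$

Since $r'\ge2$, (10) makes the right side nonpositive when $p'=e^cr'$. By iteration, the density after $t$ sweeps has $L^2$ norm at most $\|f\|_p$, where $p'=2e^{ct}$. This extends to $f\ge0$ by continuity.

5.3. *Completing the proof.* The density of a point mass has $L^p$ norm at most $q^{\ell/p'}$. By (9) and Section 5.2, both dynamics therefore satisfy

$$\|P^t(x,\cdot)/\mu-1\|_2^2\le\exp(2e^{-ct}\ell\ln q)-1.$$

Their time reversals satisfy the same bound, by reflection of the segment. By Cauchy–Schwarz, the right side also bounds $|P^{2t}(x,y)/\mu(y)-1|$. The maximum of this last quantity over $x,y$ is nonincreasing in time, and Lemma 5 follows. $\square$

**6. Glauber and scan have cutoff when $q\ge4$.**

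6.1. *Locality and the infinite path.* Generate the proposal at $v$ by adding a uniform element of $\mathbb Z_q$ to $\sigma_v$. Call the proposal *idle* if that element is zero. An idle proposal changes nothing, whatever the neighboring colors.

Trace backward in time the interval on which the colors of an interval $W$ depend. In one sweep, its right end advances by one and its left end advances to the nearest idle proposal. Under Glauber dynamics each end advances at rate one. Let $W^R$ be the set of vertices within distance $R$ of $W$, and let $\mathcal B$ be the event that an end advances by $R$ or more in time $t$. Then $\Pr(\mathcal B)\le2e^{Ct-cR}$.

We take $R=\lceil\ln^2n\rceil$ and $t=O(\ln n)$. Then $\Pr(\mathcal B)$ is *negligible*, meaning smaller than every power of $1/n$. We use two consequences, each valid up to negligible error in variation distance.

- The law of $W$ at time $t$ can be computed by running the dynamics on $W^R$ alone.
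- From a fixed start, intervals at mutual distance greater than $2R$ are independent at time $t$. The same holds under $\mu$, where correlations decay exponentially.

The construction also defines both dynamics on $\mathbb Z$. They preserve the measure $\mu_\infty$ whose marginal on each interval is uniform on proper colorings. In what follows, norms and inner products refer to $\mu_\infty$. Define

$$\gamma=\inf_g\frac{\mathcal E(g)}{\operatorname{var}(g)},\qquad\mathcal E(g)=\sum_v\langle g,(I-P_v)g\rangle,$$

where $g$ ranges over nonconstant *local* functions, that is, functions of finitely many colors.

Let $\rho$ be the norm of $P^1$ on mean-zero functions. Passing to the limit in Lemma 5 gives $\rho<1$. For Glauber dynamics $\rho=e^{-\gamma}$, since local functions form a core for the self-adjoint generator [13]. In particular $\gamma>0$.

Let $a_L(t)$ be the maximum of $\|P^tg\|_2$ over mean-zero functions $g$ of $L$ consecutive colors with $\|g\|_2=1$. Then $a_L(t+s)\le\rho^sa_L(t)$. For a constant $A\ge3$, put

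$$L=\lceil\ln^An\rceil,\qquad\tau_A(n)=\min\{t\in\mathbb N:a_L(t)\le n^{-1/2}\}.$$

Note that $\tau_A(n)$ is nondecreasing in $n$ and is $O(\ln n)$.

6.2. *Locating the window.* We use the squared Hellinger distance $h^2(\alpha,\beta)=\sum(\sqrt\alpha-\sqrt\beta)^2$. It satisfies $h^2/2\le d_{\rm TV}\le h$, and it is at most the $\chi^2$ divergence. The quantity $1-h^2/2$ is multiplicative over products, so $h^2$ is subadditive. We set $d_n(t)=1$ for $t<0$.

LEMMA 6. *For either dynamics and each sufficiently large constant $A$, there are integers $w_n=O(\ln\ln n)$ such that $d_n(\tau_A(n)-w_n)\to1$ and $d_n(\tau_A(n)+w_n)\to0$.*

PROOF. *Lower bound.* Choose $s=O(\ln\ln n)$ with $\rho^s\le1/L$, and let $t=\tau_A(n)-1-s$. We may assume $t\ge0$, and then $a_L(t)>Ln^{-1/2}$. Let $g$ attain $a_L(t)$ and depend on the interval $W$. For a start $x$ on $\mathbb Z$, let $h_x$ be the Hellinger distance of the law of $W$ at time $t$ from equilibrium. By Cauchy–Schwarz,

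$$(P^tg(x))^2\le2h_x^2\bigl(P^t(g^2)(x)+1\bigr).$$

Integrating against $\mu_\infty$ shows that some $x$ has $h_x^2\ge L^2/(4n)$.

Build a coloring of the $n$-vertex path containing at least $n/(3L)$ copies of the restriction of $x$ to $W^R$, separated by single vertices colored properly. Up to negligible error, the copies of $W$ are independent both at time $t$ and under $\mu$. For the two resulting product measures,

$$1-h^2/2\le\bigl(1-L^2/(9n)\bigr)^{n/(3L)}\to0.$$

Hence $d_n(t)\to1$.

*Upper bound.* Let $s=\lceil C_1\ln(4R)\rceil$. Divide the path into cells of $4R$ vertices, ignoring any remainder. Call a cell *sealed* if all proposals at its two end vertices are idle throughout a period of length $s$. Cells are sealed independently, each with probability at least $q^{-2s}$.

The interior of a sealed cell evolves as a segment with frozen ends. By Lemma 5, its final law is at least half the uniform law, from every start. We may therefore generate it by tossing a fair coin, taking a fresh uniform sample on heads and using a residual kernel on tails. Call the cell *erased* if it is sealed and its coin shows heads.

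Let $\Lambda$ be the complement of the interiors of the erased cells. This set is independent of the coloring at the start of the period. Given $\Lambda$, the final law depends on that coloring only through its restriction to $\Lambda$. So, for every law $\nu$,

$$d_{\rm TV}(\nu P^s,\mu)=d_{\rm TV}(\nu P^s,\mu P^s)\le\mathbf E\,d_{\rm TV}(\nu_\Lambda,\mu_\Lambda).\tag{11}$$

Each cell is erased with probability at least $(\ln n)^{-C}$, where $C$ does not depend on $A$. If $A$ is large enough, then with probability $1-o(1)$ every component of $\Lambda$ has at most $L$ vertices. Fix such a $\Lambda$. Its components are separated by $4R-2$ vertices.

Put $s_1=\lceil C_1\ln(L+4R)\rceil$. Choose $t=\tau_A(n)+O(\ln\ln n)$ so that $a_L(t)\le n^{-1/2}/\ln n$. Take $\nu=P^{s_1+t}(x,\cdot)$, with $x$ arbitrary.

Let $W$ be a component other than the first or last. Apply Lemma 5 to the free segment $W^{2R}$. Up to negligible error, the law of $W^R$ at time $s_1$ then has a density $f$ with $|f-1|\le1$. So $\nu_W$ is negligibly far from the law of $W$ at time $t$ in the infinite chain started from $f\mu_\infty$. The $\chi^2$ divergence of this last law from $\mu_W$ is

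$$\max_g\langle f-1,P^tg\rangle^2\le a_L(t)^2\le\frac1{n\ln^2n},$$

where $g$ ranges over mean-zero functions of $W$ with norm 1.

If $W$ is the first or last component, Lemma 5 applied to $W^R$ gives $d_{\rm TV}(\nu_W,\mu_W)=o(1)$. Hence $\sum_Wh^2(\nu_W,\mu_W)=o(1)$. Both $\nu_\Lambda$ and $\mu_\Lambda$ are negligibly far from the products of their marginals on components. So the right side of (11) is $o(1)$, uniformly in $x$. $\square$

6.3. *The leading constants exist.* For Glauber dynamics, $a_L(t)\le e^{-\gamma t}$. Conversely, let $g$ be a fixed local function of mean zero and norm 1. The spectral theorem and Jensen's inequality give $\|P^tg\|_2\ge e^{-t\mathcal E(g)}$. Therefore $\tau_A(n)\sim\ln n/(2\gamma)$.

For scan, fix a large $A$ and put $u(i)=\tau_A(2^i)$. Lemma 6 applies to both $A$ and $A+1$, so

$$\tau_{A+1}(2^i)=u(i)+O(\ln i).$$

Let $i\le j\le2i$, with $i$ large. Define $L$ and $R$ from $n=2^{i+j}$ and $A$, so that $L+2R\le\ln^{A+1}2^i$. Put $t_1=\tau_{A+1}(2^i)$ and $t_2=\tau_{A+1}(2^j)$.

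Let $g$ have mean zero and norm 1, and depend on an interval $W$ of length $L$. The contribution to $P^{t_1}g$ from the complement of $\mathcal B$ depends only on the colors in $W^R$. The contribution from $\mathcal B$ has norm at most $\Pr(\mathcal B)^{1/2}$, by Cauchy–Schwarz and stationarity. So $P^{t_1}g$ is within $\Pr(\mathcal B)^{1/2}$ of its conditional expectation given $W^R$. It follows that

$$a_L(t_1+t_2)\le a_L(t_1)\,a_{L+2R}(t_2)+\Pr(\mathcal B)^{1/2}\le2n^{-1/2}.$$

Since $\rho<1$, we conclude that

$$u(i+j)\le u(i)+u(j)+C\ln(i+j)\qquad(i\le j\le2i).$$

De Bruijn and Erdős [4] proved that a nonnegative sequence satisfying $u(i+j)\le u(i)+u(j)+\psi(i+j)$ for $i\le j\le2i$ has a finite limit $\lim u(i)/i$, provided $\psi$ is positive and increasing and $\sum\psi(i)/i^2<\infty$. By monotonicity in $n$, the ratio $\tau_A(n)/\ln n$ therefore converges to a limit $c_\to$. This limit is positive, because scan needs $\Omega(\ln n)$ sweeps by [9, Theorem 23].

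6.4. *Returning to discrete time.* We transfer the Glauber result by a comparison in the spirit of [7]. By continuous time $t=O(\ln n)$, at least $n(t-1)$ updates have occurred with probability $1-o(1)$. This transfers the lower bound.

For the upper bound, write $P_{\rm Gl}=(1-p)I+pK$, with $p=1-1/q$ and $K$ stochastic. Let $N=nt$. Then $P_{\rm Gl}^N$ and $P^t$ are mixtures of the powers $K^j$, with $\operatorname{Bin}(N,p)$ and $\operatorname{Poi}(Np)$ weights. By Stirling's formula, the ratio of these weights is

$$\frac{\Pr(\operatorname{Poi}(N/q)=N-j)}{\Pr(\operatorname{Poi}(N)=N)}\le C.$$

So $P_{\rm Gl}^N(x,\cdot)\le CP^t(x,\cdot)$. If $d_n(t)=o(1)$, the left side is the sum of a measure of density at most $C$ and a measure of mass $o(1)$. By Lemma 5, $P_{\rm Gl}$ has spectral gap at least $c/n$, and its spectrum is nonnegative. A further $\lceil n\ln\ln n\rceil$ steps therefore bring the distance to $o(1)$. This completes the proof of the next theorem.

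THEOREM 7. *Let $q\ge4$. There are positive finite constants $c_{\rm Gl}=1/(2\gamma)$ and $c_\to$, depending only on $q$, such that on the $n$-vertex path, for every fixed $\varepsilon\in(0,1)$,*

$$\operatorname{Mix}(\mathcal M_{\rm Gl},\varepsilon)\sim c_{\rm Gl}\,n\ln n,\qquad\operatorname{Mix}(\mathcal M_\to,\varepsilon)\sim c_\to\ln n.$$

*For either chain, the mixing times for any two fixed values of $\varepsilon$ differ by $O(n\ln\ln n)$ updates.*

**7. Scan is strictly faster than Glauber when $q\ge4$.**

7.1. *A slow function for Glauber.*

LEMMA 8. $\gamma\le\bar\gamma$, *where* $\bar\gamma=\dfrac{(q-2)^3}{q(q-1)^2}$.

PROOF. Take $g=\sum_{v=1}^N(-1)^v\mathbf 1\{\sigma_v=0\}$. Indicators at distance $k$ have covariance $\frac{q-1}{q^2}(1-q)^{-k}$, so $\operatorname{var}(g)\sim N\frac{q-1}{q(q-2)}$. Each of the $N$ vertices contributes to $\mathcal E(g)$ the probability that it has color 0 and loses it when updated. This probability is

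$$\frac1{q^2}\Bigl(q-3+\frac1{q-1}\Bigr)=\frac{(q-2)^2}{q^2(q-1)}.$$

Now let $N\to\infty$. $\square$

7.2. *Six or more colors.* By [9, Lemma 16], sweeps from two assignments that differ at one vertex can be coupled so that the expected Hamming distance is at most $3/(q-1)$. Path coupling gives $d_\ell(t)\le\ell(3/(q-1))^t$ on a free segment, for scan in either direction.

Thus all absolute row and column sums of the matrix $P_\to^t(x,y)-\mu(y)$ are at most $2\ell(3/(q-1))^t$, and so is its $L^2$ norm. Taking $\ell=L+2R$ and using locality as in Section 6.3, we obtain

$$a_L(t)\le2(L+2R)\Bigl(\frac3{q-1}\Bigr)^t+2\Pr(\mathcal B)^{1/2}.$$

Consequently,

$$c_\to\le\frac1{2\ln((q-1)/3)}.\tag{12}$$

For $q=6$ we have $\bar\gamma<0.43<\ln(5/3)$. For $7\le q\le9$ we have $\bar\gamma<0.6<\ln2$. For $q\ge10$ we have $\bar\gamma<1<\ln3$. So $c_\to<c_{\rm Gl}$ whenever $q\ge6$.

7.3. *Four or five colors.* Here the coupling bound is too weak. We use the commutation argument behind the detectability lemma [1], which also appears in [3]. To make it beat Glauber dynamics we need a finer estimate for adjacent updates. Let $K=13/5$ if $q=4$, and $K=3$ if $q=5$.

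LEMMA 9. *Let $a=P_v$ and $b=P_{v-1}$. For every $u\in L^2(\mu_\infty)$,*

$$K\langle bu,(I-a)bu\rangle\le\tfrac35\langle u,(a^{-2}-I)u\rangle+\tfrac25\langle u,(I-b^2)u\rangle.$$

PROOF. Condition on all colors except $x=\sigma_v$ and $y=\sigma_{v-1}$, and use counting measure on the remaining states. Put $\alpha=\sigma_{v+1}$, $\beta=\sigma_{v-2}$ and $r=q-2$. The states are the pairs $(x,y)$ with $x\ne\alpha$, $y\ne\beta$ and $x\ne y$.

An *$a$-class* consists of the states with a given $y$, and a *$b$-class* of those with a given $x$. Each class has size $r$ or $r+1$. On a class of size $k$, the corresponding update fixes constants and multiplies mean-zero functions by $1-k/q$.

Let $U_a(u)$ and $V_a(u)$ be the sums of squared deviations from class means, over $a$-classes of size $r$ and $r+1$ respectively. Define $U_b$ and $V_b$ in the same way. Omitting the argument $u$ on the right, we must prove

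$$\frac Kq\bigl(rU_a(bu)+(r+1)V_a(bu)\bigr)\le\frac35\Bigl(\frac{q^2-4}4U_a+(q^2-1)V_a\Bigr)+\frac2{5q^2}\bigl((q^2-4)U_b+(q^2-1)V_b\bigr).\tag{13}$$

We check (13) on mutually orthogonal subspaces that are invariant under both $a$ and $b$.

First suppose that $u$ sums to zero on every class and vanishes whenever $x=\beta$ or $y=\alpha$. Then $au=bu=2u/q$, and (13) follows from $4Kr/q^3\le\frac3{20}(q^2-4)$. We now treat the orthogonal complement of these functions.

*Case* 1. $\alpha=\beta$. All classes have size $r$. The complement is spanned by the constants and the planes $\operatorname{span}(\varphi(x),\varphi(y))$, where $\varphi$ runs through an orthonormal basis of zero-sum functions on the other $q-1$ colors.

On such a plane, $a=I-\frac rqQ_a$ and $b=I-\frac rqQ_b$, where $Q_a$ and $Q_b$ are orthogonal projections onto lines whose angle has cosine $1/r$. Hence $\sqrt{U_a(bu)}\le\sqrt{U_a}+\sqrt{U_b}/q$. By Cauchy–Schwarz,

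$$U_a(bu)\le\frac{55}6\Bigl(\frac3{20}U_a+\frac2{5q^2}U_b\Bigr).$$

So (13) follows from $55K\le6q(q+2)$, which holds for both values of $q$.

*Case* 2. $\alpha\ne\beta$. In this case let $x$ and $y$ denote colors outside $\{\alpha,\beta\}$. The functions invariant under permutations of these $r$ colors form a space of dimension 4. For such a function, put

$$A=u(\beta,\alpha)-u(x,\alpha),\qquad B=u(\beta,y)-u(x,y),\qquad D=u(x,\alpha)-u(x,y).$$

Then $V_a=rA^2/(r+1)$, $U_a=(r-1)B^2$ and $U_b=(r-1)D^2$. Applying $b$ changes $A$ to $(2A+rB-D)/q$ and $B$ to $(A+(r+1)B)/q$. After discarding the term in $V_b$, it suffices to prove

$$\begin{aligned}\tfrac{13}{160}\bigl[(A+3B)^2+(2A+2B-D)^2\bigr]&\le6A^2+1.8B^2+0.3D^2&&(q=4),\\ \tfrac3{125}\bigl[6(A+4B)^2+3(2A+3B-D)^2\bigr]&\le10.8A^2+6.3B^2+0.672D^2&&(q=5).\end{aligned}$$

Both follow by applying Cauchy–Schwarz to each square, since

$$\tfrac{13}{160}\bigl(\tfrac56+\tfrac{13}{1.8}+\tfrac1{0.3}\bigr)<0.93,\qquad\tfrac3{125}\bigl(\tfrac{18}{10.8}+\tfrac{123}{6.3}+\tfrac3{0.672}\bigr)<0.62.$$

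Next let $\varphi$ run through an orthonormal basis of zero-sum functions on the $r$ colors, and consider the functions

$$u(\beta,\alpha)=0,\quad u(x,\alpha)=p\varphi(x),\quad u(\beta,y)=(t+d)\varphi(y),\quad u(x,y)=s\varphi(x)+t\varphi(y).$$

When $q=4$ we have $\varphi(y)=-\varphi(x)$ for $x\ne y$, so we take $t=0$. These subspaces complete the decomposition: the dimensions are $7=4+3$ for $q=4$, and $13=1+4+2\cdot4$ for $q=5$. Direct calculation gives

$$\begin{aligned}V_a&=p^2,&U_a&=d^2+(r-1)s^2-(d-s)^2/r,\\V_b&=(t+d)^2,&U_b&=(p-s)^2+(r-1)t^2-(p-s-t)^2/r.\end{aligned}$$

The parameters $(p,s,t,d)$ of $q\,bu$ are

$$\bigl(3p+(r-1)s-t,\ \ p+(r+1)s-t,\ \ 2t,\ \ d-t\bigr).$$

The right side of (13) minus the left side is therefore the quadratic form with matrix

$$\frac1{320}\begin{pmatrix}2564&-204&-13\\-204&180&249\\-13&249&395\end{pmatrix}\qquad\text{or}\qquad\frac1{1000}\begin{pmatrix}13640&-1280&544&-24\\-1280&3170&656&954\\544&656&632&456\\-24&954&456&2436\end{pmatrix},$$

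in the variables $(p,s,d)$ for $q=4$ and $(p,s,t,d)$ for $q=5$. Take the weights $w=(1,11,7)$ and $w=(1,4,10,4)$ respectively. Each matrix $M$ satisfies $M_{ii}w_i>\sum_{j\ne i}|M_{ij}|w_j$ in every row, so it is positive definite by Gershgorin's theorem. $\square$

Now let $g$ be a local function of mean zero. Put $g_v=P_vP_{v+1}\cdots g$, which is a finite product because updates far to the right fix $g$. Let $\delta_v=\|g_{v+1}\|_2^2-\|g_v\|_2^2\ge0$.

For $w<v$, the operators $P_w,\dots,P_{v-2}$ are contractions commuting with $P_v$. So Lemma 9, with $u=g_v$, gives

$$K\langle g_w,(I-P_v)g_w\rangle\le K\langle g_{v-1},(I-P_v)g_{v-1}\rangle\le\tfrac35\delta_v+\tfrac25\delta_{v-1}.$$

Summed over $v>w$, the right side is at most $\|g\|_2^2-\|g_w\|_2^2$.

The only other terms of $\mathcal E(g_w)$ have $v\in\{w-1,w\}$. They tend to zero as $w\to-\infty$, since an idle proposal between $w$ and the support of $g$ cuts off the influence of these two colors. For the same reason $g_w\to P_\to g$ uniformly. As $\mathcal E(g_w)\ge\gamma\|g_w\|_2^2$, we find

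$$(1+K\gamma)\|P_\to g\|_2^2\le\|g\|_2^2.$$

Local functions are dense, so $\rho^{-2}\ge1+K\gamma$ for scan. Since $a_L(t)\le\rho^t$, this gives $c_\to\le1/\ln(1+K\gamma)$.

It remains to show that $\ln(1+K\gamma)>2\gamma$. By concavity and Lemma 8, it is enough to check this at $\bar\gamma$. For $q=4$ we have $\bar\gamma=2/9$, and $\ln(71/45)>0.45>4/9$. For $q=5$ we have $\bar\gamma=27/80$, and $\ln(161/80)>\ln2>27/40$. Together with (12) and Theorem 4, this proves our final result.

THEOREM 10. *For every $q\ge3$ and every fixed $\varepsilon\in(0,1)$, the limit*

$$\lim_{n\to\infty}\frac{\operatorname{Mix}(\mathcal M_{\rm Gl},\varepsilon)}{n\operatorname{Mix}(\mathcal M_\to,\varepsilon)}$$

*for proper $q$-colorings of the $n$-vertex path exists, does not depend on $\varepsilon$, and is strictly greater than 1. It equals $3/2$ when $q=3$, and it is at least $\frac{q(q-1)^2}{(q-2)^3}\ln\frac{q-1}3$ when $q\ge6$.*

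## REFERENCES

[1] Anshu, A., Arad, I. and Vidick, T. (2016). Simple proof of the detectability lemma and spectral gap amplification. *Phys. Rev. B* **93** 205142.

[2] Blanca, A. and Rafid, M. T. (2026). Mixing and cutoff for the systematic scan dynamics of the mean-field ferromagnetic Potts model. arXiv:2607.09841.

[3] Blanca, A. and Rafid, M. T. (2026). Optimal mixing of the systematic scan dynamics via approximate tensorization of entropy. arXiv:2609.05750.

[4] de Bruijn, N. G. and Erdős, P. (1952). Some linear and some quadratic recursion formulas II. *Indag. Math.* **14** 152–163.

[5] Carlen, E. A. and Cordero-Erausquin, D. (2009). Subadditivity of the entropy and its relation to Brascamp–Lieb type inequalities. *Geom. Funct. Anal.* **19** 373–405.

[6] Chen, J. P. (2026). Canonical local equilibrium and cutoff profiles for the symmetric exclusion process on discrete tori. arXiv:2609.10304.

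[7] Chen, G.-Y. and Saloff-Coste, L. (2013). Comparison of cutoffs between lazy walks and Markovian semigroups. *J. Appl. Probab.* **50** 943–959.

[8] Diaconis, P. and Saloff-Coste, L. (1996). Logarithmic Sobolev inequalities for finite Markov chains. *Ann. Appl. Probab.* **6** 695–750.

[9] Dyer, M., Goldberg, L. A. and Jerrum, M. (2006). Systematic scan for sampling colorings. *Ann. Appl. Probab.* **16** 185–230.

[10] Gaitonde, J. and Mossel, E. (2024). Comparison theorems for the mixing times of systematic and random scan dynamics. arXiv:2410.11136.

[11] Gonçalves, P., Jara, M., Marinho, R. and Menezes, O. (2021). Sharp convergence to equilibrium for the SSEP with reservoirs. arXiv:2110.06353.

[12] He, B., De Sa, C., Mitliagkas, I. and Ré, C. (2016). Scan order in Gibbs sampling: Models in which it matters and bounds on how much. arXiv:1606.03432.

[13] Liggett, T. M. (1985). *Interacting Particle Systems*. Springer, New York.

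[14] Lubetzky, E. and Sly, A. (2014). Cutoff for general spin systems with arbitrary boundary conditions. *Comm. Pure Appl. Math.* **67**. arXiv:1202.4246.

[15] Nam, D. and Nestoridi, E. (2018). Cutoff for the cyclic adjacent transposition shuffle. arXiv:1805.10508.

[16] Salez, J. (2022). Universality of cutoff for exclusion with reservoirs. arXiv:2201.03463.

[17] Yang, S. and Sly, A. (2026). Information percolation and cutoff for Potts Glauber dynamics. arXiv:2608.26259.

[18] Young, D. (1954). Iterative methods for solving partial difference equations of elliptic type. *Trans. Amer. Math. Soc.* **76** 92–111.
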